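\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{How correlation networks become scale-free with exponent two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Networks built by thresholding correlations between brain sites have been reported to be scale-free with exponent near 2, small-world and assortative. We derive these properties for $N$ independent Gaussian signals of length $T\propto\ln N$ with a common non-flat power spectrum. For large $N$: (a) the degree distribution is proportional to $\Gamma(k+1-\gamma)/k!$, with an explicit exponent $\gamma$ that increases with the threshold; (b) fixing the mean degree of the non-isolated sites at any value above one forces $\gamma=2$ and the law $1/[k(k-1)]$ for $k\ge2$, whatever the spectrum; (c) just below that threshold typical path lengths are bounded, and clustering exceeds its random value by a power of $N$; (d) for first-order autoregressive signals the mixing is assortative, with an exponent found in closed form. No power law or critical dynamics is assumed.
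\end{abstract}
\maketitle

Many complex networks are inferred from signals, by linking two sites whose activities are strongly correlated. Applying this rule to functional magnetic resonance imaging (fMRI), Egu\'{\i}luz {\em et al.}\ \cite{eguiluz} found a degree distribution $p(k)\sim k^{-\gamma}$, short paths, high clustering and assortative mixing. At thresholds 0.6, 0.7 and 0.8 they measured $\gamma=2.0$, 2.1 and 2.2, with mean degrees 13.4, 6.3 and 4.1, and they left the origin of the scaling open. Later measurements have both supported the power law \cite{heuvel} and favored thinner tails \cite{tails}. In this Letter we solve the same construction for colored Gaussian signals. The solution gives the exact degree law and shows how the value 2 is selected.

Each of $N$ sites (voxels) carries an independent stationary Gaussian signal. All have the same power spectrum $S(\omega)$, which is positive, Lipschitz continuous and not constant. Subtracting the time average from $T+1$ samples leaves a vector $X\in\mathbb R^T$, with law $P$ and covariance $\Sigma$. As in Ref.~\cite{eguiluz}, two voxels are linked when their Pearson correlation reaches the threshold $r$,
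\be
X\cdot Y\ge r\,|X|\,|Y| ,
\ee
and only voxels with at least one link are {\em retained}. We let $N,T\to\infty$ with $(\ln N)/T\to\alpha\in(0,\infty)$. The threshold may depend on $N$, in which case limiting formulas refer to its limit.

We work in the eigenbasis of $\Sigma$. Its eigenvalues $s_n$ lie in the range of $S$. By Szeg\H{o}'s theorem \cite{szego} and interlacing, $T^{-1}\sum_n f(s_n)\to\av{f(S)}$ for continuous $f$, where $\av{\cdot}$ is the average over frequency. A subscript $T$ marks quantities computed with the finite sums. Correlations ignore the units of the signal, so we choose them to make $\av{\ln(1+S)}=2\alpha$.

For a parameter $h>0$ define
\be
w=\frac{S}{h+S},\quad b=\frac Sh(w-r^2),\quad \psi=-\tfrac12\av{\ln(1-w)} ,
\ee
so that $\psi(1)=\alpha$. Call $(h,r)$ {\em admissible} if
\be
\av{Sw}/\av S<r^2<\max w ,
\label{window}
\ee
that is, if $\av b<0<\max b$. For given $r\in(0,1)$ this is an interval $h_-<h<h_+$. The function $\av{b/(1-\tau b)}$ increases from a negative value at $\tau=0$ to $+\infty$ at $\tau=1/\max b$, the divergence being due to Lipschitz continuity. Let $\tau$ be its zero, and put
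\be
M=\frac1{1-\tau b},\quad I=-\tfrac12\av{\ln M},\quad
\theta=\tau\frac{\av{w^2M}}{\av w}.
\label{defs}
\ee
Then $\av M=1$. Since $I$ is stationary in $\tau$, differentiation in $h$ gives
\be
\psi'=-\av w/2h,\qquad I'=-\theta\psi' .
\label{slope}
\ee

Our first result is the degree distribution. {\em Let $(1,r)$ be admissible and $\bar\theta=\sup_{h_-<h\le1}\theta(h)$. For every fixed integer $k>\bar\theta$,}
\be
\frac{p(k)}{G_1}\to(\gamma-1)\frac{\Gamma(k+1-\gamma)}{k!},\qquad \gamma=1+\theta(1),
\label{law}
\ee
{\em where $G_1=e^{-TI(1)+o(T)}$ does not depend on $k$.} The right side decays as $k^{-\gamma}$. We show below that the condition on $k$ admits all $k\ge1$ if $\gamma<2$, and all $k\ge2$ if $\gamma=2$.

To prove Eq.~(\ref{law}) we first find the probability $q(u)$ that a voxel with direction $u=X/|X|$ links to another. Write $Y=\Sigma^{1/2}g$ with $g$ standard Gaussian. The link condition is one half of the double cone $g^{\top}Fg\ge0$, where $F=r^{-2}\Sigma^{1/2}uu^{\top}\Sigma^{1/2}-\Sigma$. With $w_n=s_n/(h+s_n)$,
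\be
\det(h-F)=\Big[1-r^{-2}\sum_nu_n^2w_n\Big]\prod_n(h+s_n).
\label{det}
\ee
So $F$ has a single positive eigenvalue $H$, the root of $\sum u_n^2w_n=r^2$. We call $H$ the {\em level} of the voxel. It lies between $(r^{-2}-1)\min S$ and $(r^{-2}-1)\max S=h_+$. The other eigenvalues are $-\tilde s_n$, where the $\tilde s_n$ interlace the $s_n$. In the eigenbasis of $F$,
\be
q=\Pr(g_0\ge\sqrt R),\qquad R=\sum_{n=1}^{T-1}\tilde s_ng_n^2/H .
\label{cone}
\ee

Given $R$, this probability is $e^{-R/2}$ times a factor that is at most $1/2$ and is asymptotic to $(2\pi R)^{-1/2}$. Absorbing $e^{-R/2}$ into the Gaussian weight changes the variances to $(1+\tilde s_n/H)^{-1}$ and produces the factor $\prod(1+\tilde s_n/H)^{-1/2}$. This product follows from the derivative of Eq.~(\ref{det}) at $h=H$. Under the new weight $R/T$ concentrates exponentially at $\av w$. Hence, uniformly in $u$,
\be
q(u)=\frac{[1+o(1)]\;r\,e^{-T\psi_T(H)}}{\sqrt{2\pi T\av w\sum_nu_n^2w_n(1-w_n)}},
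\label{q}
\ee
with $w$ taken at $H$. The expected degree $\lambda=(N-1)q$ thus equals $\xi\Lambda(H)$, where $\Lambda(h)=NT^{-1/2}e^{-T\psi_T(h)}$ increases with $h$ and $\xi$ lies between two positive constants.

Next we find the tail of $H$, by the method of Bahadur and Rao \cite{bahadur}. The event $H\ge h$ is exactly $\Xi=\sum b_nX_n^2/s_n\ge0$. Let $P_h$ be the Gaussian law with variances $s_nM_n$, computed with $\tau_T$. Then $dP/dP_h=e^{-TI_T-\tau_T\Xi/2}$, and $\Xi$ has mean zero under $P_h$. The characteristic function of $\Xi/\sqrt T$ converges to a Gaussian one and is bounded by $(1+ct^2/T)^{-cT}$ for some $c>0$. Its density therefore converges uniformly, and
\be
\Pr(H\ge h)=\frac{[1+o(1)]\,e^{-TI_T(h)}}{\sqrt{\pi T\av{(M-1)^2}}}
\label{tail}
\ee
locally uniformly on the admissible set. Also, the law of $X$ given $H\ge h$ has density $O(\sqrt T)$ relative to $P_h$.

Now let $G(x)=\Pr(\lambda\ge x)$ and $G_1=G(1)$, and take any sequence $x$ with $\ln x=o(T)$. The level at which $\Lambda=x$ tends to 1. Multiplying $x$ by a constant $c$ shifts this level by $[\ln c+o(1)]/(T|\psi'|)$. By Eqs.~(\ref{slope}) and (\ref{tail}), and since $I_T'\to I'$, this multiplies $\Pr(\Lambda\ge x)$ by $c^{-\theta(1)}+o(1)$. On each such event $\xi$ tends in conditional probability to the same constant, because quadratic forms concentrate exponentially under $P_h$. Therefore
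\be
G(cx)/G(x)\to c^{-\theta(1)} .
\label{regvar}
\ee

We also need a bound for small $x$. For any $\theta'>\bar\theta$,
\be
G(x)\le{\rm const}\times G_1x^{-\theta'}\qquad(0<x\le1).
\label{potter}
\ee
For levels near 1 this follows from Eq.~(\ref{tail}). For lower levels use $\Pr(H\ge h)\le e^{-TI(h)+o(T)}$, with $I=0$ below $h_-$, and $I(1)-I(h)\le\bar\theta[\psi(h)-\alpha]$. The margin $\theta'-\bar\theta$ absorbs the $o(T)$.

Given $\lambda$, the degree is binomial and asymptotically Poisson. Equation~(\ref{potter}) makes small $\lambda$ negligible when $k>\bar\theta$. By Eq.~(\ref{regvar}), $p(k)/G_1$ then tends to $\int_0^\infty\theta x^{-\theta-1}x^ke^{-x}dx/k!$ with $\theta=\theta(1)$. This proves Eq.~(\ref{law}).

The law also holds in a single network if $I(1)<\alpha$, so that $NG_1\to\infty$. To see this, count only voxels with $\delta\le\lambda\le1/\delta$ and $\max u_n^2\le T^{-1/2}$. For small $\delta$ this loses an arbitrarily small part of $p(k)$. Flipping the signs of the $u_n$ changes neither $P$ nor $\lambda$. After random flips, Chebyshev's inequality bounds the chance of a link to any given signal by $T^{-1/2}/r^2$. Two counted voxels thus have, with probability tending to one, no link and no common neighbor. Their neighborhoods are asymptotically independent, and the relative variance of the count vanishes.

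The power law has a wide but limited range. Iterating Eq.~(\ref{regvar}) and using binomial concentration, the probability of a degree above $k$ is $G_1k^{1-\gamma+o(1)}$ whenever $k\to\infty$ with $\ln k=o(\ln N)$. For $k=N^\epsilon$ it is $e^{-TI(h)+o(T)}$, where $\psi(h)=(1-\epsilon)\alpha$. The local exponent there is $1+\theta(h)$, which diverges as $h\to h_+$. A scaling range \cite{eguiluz,heuvel} and a thin far tail \cite{tails} therefore coexist.

Two other observations of Ref.~\cite{eguiluz} have counterparts here. Below the range (\ref{window}) a typical voxel has level $h_->1$, so its degree is a power of $N$ that grows as $r$ is lowered. This matches the maximum seen to move to the right. For white signals, the analog of shuffling in time, $q$ is the same for all voxels and the degrees are exactly binomial.

We now ask how general the value $\gamma\approx2$ is. {\em Across the range (\ref{window}), $\gamma$ increases strictly with $r$, from 1 to $\infty$.} Indeed, $b$ decreases with $r$, so $\tau$ and $I$ increase. Moreover $\tau\to0$ as $\av b\to0$, and $\tau\to\infty$ as $\max b\to0$. Since $\av M=1$, $\theta$ has the same limits. Differentiating $\av M=1$ at $h=1$ gives $dM=SM^2(w-\bar w)\,d\tau$, where $\bar w$ is the mean of $w$ with weight $SM^2$. As $w$ and $w^2$ have positive covariance, $\av{w^2M}$ increases, and so does $\theta$.

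There is thus a unique threshold $r_*$ at which $\gamma=2$. To locate it, average the identity $M[1-w-\tau w(w-r^2)]=1-w$. With $z=\tau r^2$ this gives
\be
\theta=1+(z-1)\av{wM}/\av w .
\label{z}
\ee
Hence $z=1$ at $(h,r)=(1,r_*)$. At that point $w<r$ and
\be
M=\frac{1-w}{1-w^2/r^2},\qquad\av{w^2M}=r^2\av w .
\label{star}
\ee
It follows that $I(1)=(1-\beta)\alpha$, where
\be
\beta=-\av{\ln(1-w^2/r^2)}/2\alpha>0 .
\ee
In particular, $I(1)<\alpha$ up to $r_*$ and somewhat beyond.

At fixed $r$, $\theta$ also crosses 1 only once as a function of $h$. Define
\be
A_\pm=\frac{1\mp r}{1/w\mp1/r},
\ee
so that $b/(1-b/r^2)=r(A_+-A_-)/2$. By Eq.~(\ref{z}), $\theta\ge1$ exactly when $\max w<r$ and $\av{A_+}\le\av{A_-}$. As $h$ grows, $\max w$ and $hA_+$ decrease strictly while $hA_-$ increases. So once $\theta$ reaches 1 it stays above 1. This shows that $\bar\theta<1$ if $\gamma<2$ and $\bar\theta=1$ if $\gamma=2$.

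It might seem that $\gamma=2$ requires tuning, but asking for a sparse network is enough. Let $K=\sum_kkp(k)/\sum_{k\ge1}p(k)$ be the mean degree of a retained voxel. {\em Choose thresholds, bounded away from 0 and 1, such that $\liminf K>1$ and $\ln K=o(\ln N)$. Then $r\to r_*$, and among voxels with at least two links the fraction with degree $k$ converges in probability to}
\be
\frac1{k(k-1)},\qquad k=2,3,\ldots
\label{universal}
\ee
This is our main result. The limit does not depend on $S$, $\alpha$ or $K$. (Voxels of degree one fall outside it, and in the limit they outnumber the rest.)

For the proof, pass to a subsequence on which $r$ converges. By Eqs.~(\ref{q}) and (\ref{tail}) and Laplace's method, all but an exponentially small part of the mean of $\lambda$ comes from levels near the minimum of $I+\psi$. By Eq.~(\ref{slope}), this minimum is the unique level $h_e$ where $\theta=1$. If $h_e>1$, these voxels have exponentially large $\lambda$. Since the chance of being retained is at most $\min(1,\lambda)$, $K$ then exceeds a power of $N$. If $h_e<1$, they have exponentially small $\lambda$, and $K\to1$. Both cases are excluded, so $h_e=1$ and $r\to r_*$. Equation~(\ref{law}) now gives $p(k)/G_1\to1/[k(k-1)]$, and the same integration gives $\sum_{k\ge2}p(k)/G_1\to1$. This proves Eq.~(\ref{universal}). The two excluded cases occur on either side of $r_*$, so by continuity in $r$ every fixed $K>1$ is attained for large $N$.

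For first-order autoregressive signals with coefficient $0<\phi<1$, $r_*$ has a closed form. Here $1/S=\kappa(1+\phi^2-2\phi\cos\omega)$, so $1/w=a-d\cos\omega$ with $a=1+\kappa(1+\phi^2)$ and $d=2\kappa\phi$. Put $\Delta^2=a^2-d^2$ and $\chi=e^{2\alpha}$. The normalization of $S$ reads $a+\Delta=2\kappa\chi$, which gives $1/\kappa=(\chi-1)(1-\phi^2/\chi)$. Also $\av{A_\pm}=(1\mp r)[(a\mp1/r)^2-d^2]^{-1/2}$. Equating these two averages yields
\be
\av{A_\pm}=r/\sqrt a,\qquad r^2(\Delta^2-a)=a-1,
\label{ar}
\ee
and therefore
\be
\frac{r_*^2}{1-r_*^2}=\frac{(1+\phi^2)(\chi-1)(1-\phi^2/\chi)}{(1-\phi^2)^2}.
\label{rstar}
\ee

Path length and clustering depend on what the neighbors of a voxel look like. For a positive continuous function $v$ of $S$, let $P_v$ be the Gaussian law with variances $v(s_n)$. We say that a random signal has {\em profile} $v$ if, outside an event of vanishing probability, its density relative to $P_v$ is at most $e^{o(T)}$. Events exponentially rare under $P_v$ then have vanishing probability. In particular, the level tends to the root $h_v$ of $\av{v(w-r^2)}=0$.

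By the remark after Eq.~(\ref{tail}) and by Eq.~(\ref{potter}), a voxel of fixed degree $k>\bar\theta$ has profile $v=SM$ at $h=1$. So does a retained voxel if $\gamma<2$. An {\em $\epsilon$-hub}, meaning a voxel conditioned on $\lambda\ge N^\epsilon$, has profile $SM$ at the level where $\psi=(1-\epsilon)\alpha$. {\em In each case a randomly chosen neighbor has profile}
\be
\tilde v=hw+(\tau/\theta)\,w^2v .
\label{neighbor}
\ee

To show this, let $W={\rm diag}(w_n)$ at level $H$, and $c^2=H\,{\rm tr}W/u^{\top}W(1-W)u$. Let $\nu$ be the Gaussian law with mean $cWu$ and covariance $HW$. Then
\be
\ln\frac{dP}{d\nu}=-T\psi_T(H)+\frac{|Y|^2-2c\,u\cdot Y+c^2r^2}{2H}.
\label{nu}
\ee
For a neighbor, the numerator is at most $(u\cdot Y-cr^2)^2/r^2$. Conditioning on the link in Eq.~(\ref{cone}) gives the $g_n$ with $n\ge1$ a density $O(\sqrt T)$ relative to the reweighted Gaussian. They therefore contribute $o(\sqrt T)$ to $u\cdot Y$, and $g_0^2={\rm tr}W+o(T)$. The matrix $\Sigma^{1/2}$ maps the top unit eigenvector of $F$ to $cWu/\sqrt{{\rm tr}W}$, so $u\cdot Y=cr^2+o(\sqrt T)$. By Eq.~(\ref{q}), the neighbor's density relative to $\nu$ is then at most $e^{o(T)}$, outside an event of vanishing probability. Finally $c^2/|X|^2\to\tau/\theta$, which gives Eq.~(\ref{neighbor}).

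The neighbor's level $\tilde h$ follows from $\tau bM=M-1$, which gives
\be
\av{\tilde v(w-r^2)}/h=r^2\av w(z^{-1}-1)+\av{w^2}(1-\theta^{-1}).
\ee
At $(1,r_*)$ we have $\tilde v=v=v_*\equiv w/(1-w^2/r^2)$ and $\av{v_*\partial_hw}=-r^2\av w$. Using Eq.~(\ref{z}), at distance $\delta$ from that point,
\be
\tilde h=h-B(z-1)+O(\delta^2),\quad B=1-\frac{\av{w^2}\av{wM}}{r^2\av w^2}.
\label{map}
\ee
The constant $B$, evaluated at $(1,r_*)$, is positive. Indeed, $M-1$ has the sign of $w-r^2$, so $\av{w(w-r^2)(M-1)}>0$. With Eq.~(\ref{star}) this gives $\av{w^2}<r^2(2\av w-\av{wM})\le r^2\av w^2/\av{wM}$.

We can now bound the path length. {\em For each sufficiently small $\delta>0$ there is a constant $L$, independent of $N$, with the following property. At $r=r_*-\delta$, two randomly chosen retained voxels are within $L+2$ links of each other with probability tending to one. When $r\to r_*$, the same holds for two $\delta$-hubs.}

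In the first case we will join a neighbor of one voxel to a neighbor of the other, and in the second the hubs themselves. Either way the end points have a profile $v=v_*+O(\delta)$, and $h_v-1$ is at least a positive multiple of $\delta$. For the neighbors this follows from Eq.~(\ref{map}), since $\partial z/\partial r>0$.

Take $w$ at $h=1$, and choose $\rho\propto w$ with $\av{\rho v}=(r+\delta^2)\av v$. Define
\be
D=\tfrac12\Big\langle\frac vS-1-\ln\frac vS\Big\rangle,\quad J_\ell=-\tfrac12\av{\ln(1-\rho^{2\ell})}.
\ee
At $\delta=0$ we have $\rho=w/r<1$ and $D+J_1=\alpha$. The first variations there are
\be
dD=\frac{\av{(w-r^2)dv}}{2r^2},\quad dJ_1=\frac{\av{v\,d\rho}}r=\frac{\av vdr}r-2\,dD .
\ee
The equation for $h_v$ gives $dD=\av w\,dh_v/2+\av v\,dr/r$. Thus $d(D+J_1)=-\av w\,dh_v/2$, and $\eta=\alpha-D-J_1$ is positive for small $\delta$.

We turn this margin into a path by a second-moment argument, as in the covering lemmas of information theory \cite{elgamal}. Consider the stationary Gaussian Markov chain with marginal $P_v$ and one-step correlation $\rho(s_n)$ in mode $n$. Draw $Z_0$ and $Z_L$ independently from $P_v$, and draw $Z_1,\ldots,Z_{L-1}$ from the chain conditioned on them. The covariances differ from the stationary ones by $O(\rho_{\max}^L)$. For large fixed $L$, consecutive signals are therefore linked, except with exponentially small probability.

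Let $f$ be the conditional density of the interior signals relative to independent draws from $P$. Let $f_\sigma$ be its marginal on a set $\sigma$ of $m\ge1$ positions. By the Markov property, $T^{-1}\ln f_\sigma$ concentrates exponentially at $mD+\sum J_\ell+O(L\rho_{\max}^L)$, where the sum is over the lengths of the $m+1$ gaps left by $\sigma$. This is at most
\be
m(\alpha-\eta)+J_{\lceil L/(m+1)\rceil}+O(L\rho_{\max}^L).
\ee
For large $L$ it is below $m\alpha-\eta/2$ for every $m$. This is immediate if $m\eta\ge J_1+\eta$, and for the finitely many other $m$ it follows from $J_\ell\to0$.

Call a tuple of interior signals good if it forms a path from $Z_0$ to $Z_L$ and $f_\sigma\le N^{|\sigma|}e^{-\eta T/4}$ for all nonempty $\sigma$. Split the available voxels into $L-1$ equal groups. Let $\Omega$ be the average of $f\,1_{\rm good}$ over tuples with one voxel from each group. Its mean given $Z_0,Z_L$ tends to one, outside an exponentially rare set of end points. Pairs of tuples that share exactly the positions $\sigma$ form a fraction $O(N^{-|\sigma|})$ of all pairs, and each has expected product at most $N^{|\sigma|}e^{-\eta T/4}$. So the variance of $\Omega$ vanishes and a path exists. The conclusion carries over to any independent end points with profile $v$, which settles the case of hubs.

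For two retained voxels, the sign-flip argument makes the two neighbors asymptotically independent. The remaining voxels are independent draws from $P$, with the $O(1)$ draws linked to either voxel deleted. Using disjoint pools gives any fixed number of disjoint paths, so one survives the deletion. This completes the proof.

For clustering, let $C(k)$ be the expected clustering coefficient of a voxel of degree $k$. {\em Under the hypotheses of Eq.~(\ref{universal}), for every fixed $k\ge2$,}
\be
C(k)\ge N^{-\zeta-o(1)},\quad\zeta=-\frac1{2\alpha}\Big\langle\ln\Big[1-\frac{w^2}{(r+w)^2}\Big]\Big\rangle .
\label{clust}
\ee
The exponent is independent of $k$ and satisfies $\zeta<\beta$. Also $\zeta\le1/(4r)$, by $(r+w)^2\ge4rw$ and convexity (trivially so if $r<1/4$). At least $N^{\beta-o(1)}$ voxels are retained, so an equivalent random network has $C_{rand}\le N^{-\beta+o(1)}$. Hence $C(k)/C_{rand}\ge N^{\beta-\zeta-o(1)}$.

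To prove Eq.~(\ref{clust}), note that given $u$ the neighbors are independent. So $C(k)$ is the average of $q^{-2}$ times the probability that two draws $Y,Y'$ from $P$ form a triangle with $u$. As a trial law, give both the marginal $\nu$, and let their noises have correlation $w_n/(r+w_n)$ in mode $n$. The sample correlation of each with $u$ tends to $r$. Their mutual correlation tends to
\be
\frac{\av{v_*-w+w^2/(r+w)}}{\av{v_*}}=\frac{\av{v_*w}}{r\av{v_*}}=r .
\ee
Enlarging both means by an arbitrarily small factor makes all three limits exceed $r$. The numerator in Eq.~(\ref{nu}) has mean zero under $\nu$, so the relative entropy of the trial law is then arbitrarily close to $(2+\zeta)\alpha$ per mode. By Jensen's inequality the triangle has probability at least $N^{-2-\zeta-o(1)}$. Dividing by $q^2=N^{-2+o(1)}$ proves the bound. The same trial law works near $r_*$, and the exponents are continuous in $r$. So $C(k)/C_{rand}$ also grows as a power of $N$ slightly below $r_*$, where the network is thus a small world.

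Table I evaluates the autoregressive formulas for the size of the recordings in Ref.~\cite{eguiluz}. It is an illustration, not a fit. The thresholds used there correspond to strongly autocorrelated signals, with few effective modes.

\begin{table}
\begin{tabular}{|c|c|c|c|}
\hline
$\phi$ & $r_*$ & $1/(4r_*)$ & $\mu$\\
\hline
0.50 & 0.31 & 0.81 & 0.08\\
0.90 & 0.65 & 0.39 & 0.24\\
0.95 & 0.80 & 0.31 & 0.32\\
\hline
\end{tabular}
\caption{Threshold for $\gamma=2$ [Eq.~(\ref{rstar})], upper bound on $\zeta$, and mixing exponent [Eq.~(\ref{muar})], for $N=36\times64\times64$ and $T=400$.}
\end{table}

We know of no earlier derivation of the degree exponent of this ensemble. The closest studies are numerical. Bialonski {\em et al.}\ \cite{bialonski} showed that the frequency content of independent series changes the degrees and clustering of their networks. Pal {\em et al.}\ \cite{pal} found approximate power laws, short paths and assortativity for independent random walks. The use of such signals as a null model is taken from these works. Clustering induced by correlation \cite{zalesky} and the role of autocorrelation in fMRI networks \cite{shinn} are also documented, and simulations of the critical Ising model give brain-like networks \cite{fraiman}.

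Earlier analytical results concern other constructions or other questions. Thresholding sums of node weights gives $\gamma=2$ for many weight distributions, but with disassortative mixing \cite{weights}. Thresholding Gaussian link weights gives heavy tails that are not power laws, and that model does not produce correlation matrices \cite{cantwell}. Graphs on anisotropic Gaussian vectors have been studied for detection and recovery of their geometry \cite{aniso}. The functional forms in Eqs.~(\ref{law}) and (\ref{universal}) are known from urn schemes and exchangeable graphs \cite{karlin}, where a relation like Eq.~(\ref{regvar}) is assumed. Here that relation and its exponent are derived.

The last property is the dependence of a neighbor's degree on that of the voxel. {\em When $r\to r_*$, a random neighbor of an $\epsilon$-hub has $\lambda=N^{\mu\epsilon+O(\epsilon^2)+o(1)}$ with probability tending to one, where}
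\be
\mu=1-B\left[1+\frac{\av{w^2M^2}}{r^2\av{(M-1)^2}}\right].
\label{mu}
\ee
Indeed, differentiating $\av M=1$ with $\partial_hb=-(b+w^2)$ shows that the bracket equals $\partial z/\partial h$ at $(1,r_*)$. Equation~(\ref{map}) gives $\tilde h-1=\mu(h-1)+O(\epsilon^2)$, and Eq.~(\ref{q}) converts levels to degrees. If $\mu>0$, binomial concentration gives the actual degrees the same exponents. The typical neighbor of a hub of degree $k$ then has degree $k^{\mu+O(\epsilon)}$.

{\em For every first-order autoregressive spectrum $\mu>0$, so the mixing is assortative.} At $(1,r_*)$ we have $2wM=A_++A_-$ and $2r(M-1)=A_+-A_-$. Put $\bar A=r/\sqrt a$ and $y=r\Delta/\sqrt a=(1+r^2-1/a)^{1/2}$. Equation~(\ref{ar}) and elementary integrals give $\av w=1/\Delta$, $\av{w^2}=a/\Delta^3$, $\av{A_+A_-}=r^2\bar A$ and $\av{A_+^2+A_-^2}=2\bar A^3(a-1)/(1-r^2)$. Hence $B=1-1/y$, and the bracket in Eq.~(\ref{mu}) is $2(1-1/a)/(y^2-1)$. Therefore
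\be
\mu=1-\frac{2(1-1/a)}{y(y+1)} .
\label{muar}
\ee
Since $B>0$ we have $y>1$, and so $\mu>0$. By continuity $\partial\tilde h/\partial h$ stays positive slightly below $r_*$. These networks are thus scale-free, small-world and assortative at the same threshold.

In summary, thresholded correlations of colored Gaussian signals obey an exact degree law whose exponent rises with the threshold. Keeping the retained network sparse, with mean degree above one, selects $\gamma=2$ for every spectrum in our class. The results are asymptotic, and convergence may be slow because $T$ grows only as $\ln N$. Our clustering bound does not give a nonzero limit, and the model has no space, so it does not address the dependence of links on distance. Nor do the results show that brain sites are independent: shared orthogonal time courses with Gaussian loadings give the same ensemble. They do show that the topological properties above, even when they disappear on shuffling, are not by themselves evidence of interaction or criticality. Such evidence should be sought in departures from Eqs.~(\ref{law}) and (\ref{mu}), or from surrogates that preserve the spectrum \cite{theiler}.

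\end{document}
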